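\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cF{\mathcal{F}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cK{\mathcal{K}}
\newcommand\cD{\mathcal{D}}
\newcommand\cV{\mathcal{V}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\sm{\mathsf{m}}
\renewcommand\epsilon{\varepsilon}
\newcommand{\jb}[1]{\langle#1\rangle}
\DeclareMathOperator{\Ai}{Ai}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\allowdisplaybreaks

\begin{document}

\title[Sharp norm inflation for GT]{Sharp norm inflation for the Gabitov--Turitsyn equation}
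\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Sobolev spaces in which the Gabitov--Turitsyn equation with even power $p$ exhibits norm inflation, for $d\geq2$ and $(d,p)\neq(2,2)$, and for either sign of the net dispersion. Kowalski conjectured inflation in $H^s$ for $s<s_i=\frac d2-\frac4p$. We show that the true threshold is $s_m=\frac d2-\frac2p$. Inflation occurs exactly when $s<s_m$, apart from the exponents protected by a conservation law: $s=0$, and $s=1$ when $s_i\leq1$. The main step is to prove arbitrarily large growth of Sobolev norms for the continuous resonant equation. For the remaining $(d,p)$ we obtain partial results. Altogether, the conjecture is proved for every $s\neq0$, except for the focusing equation with $d=1$, $p\geq6$ and $s>-\frac12$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper concerns low-regularity instability for the \emph{Gabitov--Turitsyn equation}
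\begin{equation}\label{GT}\tag{GT}
 iu_t+\gamma\Delta u+\int_0^1\cN_\sigma(u)\,d\sigma=0,\qquad
 \cN_\sigma(u)=e^{-i\sigma\Delta}\big[|e^{i\sigma\Delta}u|^p\,e^{i\sigma\Delta}u\big].
\end{equation}
The unknown is a complex function of $(t,x)\in\R\times\R^d$, the power $p\geq2$ is even, and $\gamma\neq0$ is the net dispersion. The equation is focusing if $\gamma>0$ and defocusing if $\gamma<0$. For its origin in dispersion-managed fiber optics, see \cite{Kow}. The flow conserves the mass $\|u\|_2^2$ and the energy
\[
 E(u)=-\tfrac\gamma2\int|\nabla u|^2\,dx+\tfrac1{p+2}\int_0^1\!\!\int|e^{i\sigma\Delta}u|^{p+2}\,dx\,d\sigma .
\]

\begin{definition}
\emph{Norm inflation} occurs in $H^s$ if for every $\epsilon>0$ there are $|T|<\epsilon$ and a Schwartz solution of \eqref{GT}, defined between the times $0$ and $T$, with $\|u(0)\|_{H^s}<\epsilon$ and $\|u(T)\|_{H^s}>\epsilon^{-1}$.
\end{definition}

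Kowalski \cite{Kow} associated two regularities to \eqref{GT}, one to the monomial scaling and one to the integrated scaling:
\[
 s_m=\tfrac d2-\tfrac2p,\qquad s_i=\tfrac d2-\tfrac4p .
\]
The equation is locally well-posed for $s\geq\max(s_m,0)$; see \cite{KM,Kow}. Kowalski showed that the solution map is not $C^{p+1}$ for $s<s_m$, and conjectured norm inflation for all $s<s_i$. He established the conjecture for $1\leq s<s_i$, and for $s<-\frac32$ when $(d,p)=(1,2)$. We know of no other results on norm inflation for \eqref{GT}. Conservation of mass rules out $s=0$, so that exponent must be removed from the conjecture.

\subsection*{Outline of main results}
\begin{enumerate}[(I)]
\item Theorem~\ref{main} classifies the exponents of norm inflation for $d\geq2$ and $(d,p)\neq(2,2)$. The threshold is $s_m$ rather than $s_i$.
\item Theorem~\ref{growth} gives arbitrarily large growth of every $\dot H^s$ norm, $s\notin\{0,1\}$, for the continuous resonant equation.
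\item Theorem~\ref{low} treats the remaining $(d,p)$. It completes the proof of the conjecture for the defocusing equation, and for both signs when $d\geq2$.
\end{enumerate}

\subsection{Monomial scaling and the resonant equation}

\begin{theorem}\label{main}
Let $d\geq2$, $(d,p)\neq(2,2)$ and $\gamma\neq0$. If $s_i\leq1$, norm inflation occurs in $H^s$ if and only if $s<s_m$ and $s\notin\{0,1\}$. If $s_i>1$, it occurs if and only if $s<s_m$ and $s\neq0$.
\end{theorem}

Suppose that a pulse of high frequency comes to a focus at some $\sigma$ inside $[0,1]$. On the scale of the pulse the endpoints are far away, and we are led to the case $I=\R$ of
\begin{equation}\label{RI}\tag{R$_I$}
 iv_t+\int_I\cN_\sigma(v)\,d\sigma=0 .
\end{equation}
This is the continuous resonant equation of Faou, Germain and Hani \cite{FGH}; see also \cite{BGHS}. A focus at $\sigma=0$ leads instead to $I=(0,\infty)$. We say that \eqref{RI} \emph{amplifies} $\dot H^s$ if for every $K$ it has a Schwartz solution with $\|v(T)\|_{\dot H^s}>K\|v(0)\|_{\dot H^s}$ for some $T\in\R$. The left side may be infinite.

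\begin{theorem}\label{growth}
Let $I=\R$, and let the dimension be $d_0=2$ if $p\geq4$ and $d_0=3$ if $p=2$. Then \eqref{RI} amplifies $\dot H^s$ for every $s\notin\{0,1\}$.
\end{theorem}

The $L^2$ and $\dot H^1$ norms are conserved here, so this range is optimal.

The difficulty in the proof is that wave packets of different velocities meet only briefly, whereas each packet interacts with itself until it disperses. We use one space direction to limit the duration of all interactions at once. For $p\geq4$ we place in that direction the accelerating Airy wave of Berry and Balazs \cite{BB}. For $p=2$ we use the logarithmic divergence behind the modified scattering theorem of Hani, Pausader, Tzvetkov and Visciglia \cite{HPTV}. In both cases a discrete resonant system remains. A large wave near frequency zero costs nothing in $\dot H^s$ when $s>0$. In its presence the discrete system reduces to a monotone chain, of the type found in the dyadic model of Katz and Pavlovi\'c \cite{KP}.

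Arranging generically placed frequencies in generations is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. For higher powers on $\mathbb T^2$ see \cite{GHP}, and for $0<s<1$ see \cite{GHHMP}. The closest precedent for our cubic cascade is the work of Chen \cite{Chen}, who couples a binary tree of right triangles to a tuned background solution on $\mathbb T^2$. For $p\geq4$ only one frequency direction is available to us, and a different construction is needed. For $s<0$ we use resonant creation of the zero mode, as in \cite{CK}.

\subsection{Integrated scaling and low dimensions}

\begin{theorem}\label{low}
Norm inflation occurs in $H^s$ in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item $s\leq-\frac d2$, and either $(d,p)=(2,2)$ or $d=1$, $p\geq4$.
\item $s<-\frac76$ and $(d,p)=(1,2)$.
\item $s<s_i$, $s\neq0$, $d=1$ and $\gamma<0$.
\end{enumerate}
\end{theorem}

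Part (b) shows that $s_i=-\frac32$ is not the threshold for the one-dimensional cubic model either. Part (c), like the case $s=1$ of Theorem~\ref{main}, rests on virial identities, which were developed for \eqref{GT} by Choi, Hong and Lee \cite{CHL} and by Kowalski \cite{Kow}.

We do not obtain a classification when $d=1$ or $(d,p)=(2,2)$. Kowalski's conjecture, for $s\neq0$, is left open only when $d=1$, $\gamma>0$, $p\geq6$ and $-\frac12<s<s_i$.

\subsection*{Notation}
We write $A\lesssim B$ for $A\leq CB$, and $\jb a=(1+a^2)^{1/2}$. The Fourier transform is unitary, and $\cF_1$ is the transform in the first variable. We put $q=\frac p2+1$. In products $u_0\bar u_1u_2\cdots u_p$ the factors of odd index are conjugated. Multilinear always means multilinear over $\R$. For an integer $k\geq1$,
\[
 \|f\|_{\Sigma^k}=\|f\|_2+\sum_j\big(\|x_j^kf\|_2+\|\partial_j^kf\|_2\big).
\]

\section{Preliminaries and linear theory}

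\subsection{Multilinear estimates}
For $a,b\in\R^d$ let $U(a,b)=\exp\sum_j(ia_j\partial_j^2-b_j\partial_j)$.

\begin{lemma}\label{multi}
Let $k>\frac d2$, $u_l=U(a,b_l)f_l$ and $b=b_0-b_1+\dots+b_p$. Then
\begin{align}
 \|u_l\|_\infty&\lesssim\prod_j\jb{a_j}^{-1/2}\,\|f_l\|_{\Sigma^k},\label{decay}\\
 \big\|U(a,b)^{-1}[u_0\bar u_1\cdots u_p]\big\|_{\Sigma^k}&\lesssim\sum_l\|f_l\|_{\Sigma^k}\prod_{m\neq l}\|u_m\|_\infty .\label{tame}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{decay}, use the dispersive estimate in the variables with $|a_j|\geq1$ and Fourier inversion in the others. This leaves the $L^1$ norm of a partial Fourier transform of $f_l$. Such transforms preserve $\Sigma^k$, and $\Sigma^k\subset L^1$.

For \eqref{tame}, apply in each variable the Moser inequality
\[
 \Big\|\partial_j^k\prod_l g_l\Big\|_2\lesssim\sum_l\|\partial_j^kg_l\|_2\prod_{m\neq l}\|g_m\|_\infty .
\]
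This handles the derivatives. For the weights, if $a_j\neq0$ we have
\[
 U(a,b_l)\,x_j\,U(a,b_l)^{-1}=2ia_j\,e^{i\varphi_l}\partial_je^{-i\varphi_l},\qquad \varphi_l=(x_j-b_{l,j})^2/4a_j .
\]
The alternating sum of the $\varphi_l$ differs by a constant from the phase attached to $b$. So the same inequality applies to the functions $e^{-i\varphi_l}u_l$. The case $a_j=0$ follows by continuity.
\end{proof}

Thus \eqref{RI} is an ordinary differential equation in $\Sigma^k$ when $dp>2$. The same holds for all $d,p$ when $I$ is a bounded, possibly moving, interval. By \eqref{tame}, a Schwartz solution continues as long as $\|e^{i\sigma\Delta}v\|_{L^p_\sigma(I;L^\infty_x)}$ stays bounded. In the dimension $d_0$ of Theorem~\ref{growth}, the Strichartz estimates \cite{KT} for the pairs $(p,\frac{2p}{p-2})$ and $(2,6)$, followed by Sobolev embedding, give
\begin{equation}\label{strich}
 \|e^{i\sigma\Delta}f\|_{L^p_\sigma(\R;L^\infty_x)}\lesssim\|f\|_{H^1}.
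\end{equation}

We will use the following consequence of Gronwall's inequality and dominated convergence.

\begin{lemma}\label{stab}
Let $Q_n(t)$ be $(p+1)$-linear maps on a Banach space $X$, bounded uniformly in $n$ and $t$. Let $w\in C^1([0,T];X)$ satisfy $Q_n(t)(w,\dots,w)\to\dot w(t)$ for each $t$. Then for large $n$ the solution of $\dot w_n=Q_n(t)(w_n,\dots,w_n)$ with $w_n(0)=w(0)$ exists on $[0,T]$, and $w_n\to w$ uniformly.
\end{lemma}

\subsection{Virial identities}
Put $\cK=\|\nabla v\|_2^2$, $\cD=\Im\int\bar v\,x\cdot\nabla v$, $\cV=\|xv\|_2^2$, and
\[
 P(\sigma)=\tfrac1q\int|e^{i\sigma\Delta}v|^{p+2}\,dx,\qquad H=\int_IP\,d\sigma .
\]

\begin{lemma}\label{virial}
Let $dp>4$ and let $v$ be a Schwartz solution of \eqref{RI} with $I=(a(t),b(t))$. The mass is conserved, and
\begin{align*}
 \dot\cK&=[P]_a^b, & \dot\cD&=-\big(\tfrac{dp}2-2\big)H-2[\sigma P]_a^b,\\
 \dot H&=\dot bP(b)-\dot aP(a), & \dot\cV&=(2dp-8)\int_I\sigma P\,d\sigma+4[\sigma^2P]_a^b .
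\end{align*}
Infinite endpoints are allowed and contribute no boundary terms.
\end{lemma}

\begin{proof}
The formula for $\dot H$ holds because $H$ is the Hamiltonian. For fixed $\sigma$, the vector field $i\cN_\sigma$ acts on $u=e^{i\sigma\Delta}v$ as $i|u|^pu$. It preserves $|u|$. It changes $\cK(u)$ and $\cD(u)$ at the rates
\[
 2\int\Im(\bar u\nabla u)\cdot\nabla|u|^p=P'(\sigma),\qquad \int|u|^2\,x\cdot\nabla|u|^p=-\tfrac{dp}2P(\sigma).
\]
Now use $\cK(v)=\cK(u)$, $\cD(v)=\cD(u)-2\sigma\cK(u)$ and $\cV(v)=\cV(u)-4\sigma\cD(u)+4\sigma^2\cK(u)$. Integrate over $I$ and then by parts. At infinity, $P\lesssim\jb\sigma^{-dp/2}$.
\end{proof}

In particular, by \eqref{strich}, Schwartz solutions in the setting of Theorem~\ref{growth} are global.

\subsection{Rescaling}
Write $x=(x',y)\in\R^{d_0}\times\R^{d-d_0}$, where $y$ is absent if $d_0=d$. Set
\begin{equation}\label{rescale}
 u(t)=A\,e^{i(\gamma t-\sigma_0)\Delta}\big[w(\tau,Nx',Ny/L)\big],\qquad \tau=A^pN^{-2}t .
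\end{equation}
Then $u$ solves \eqref{GT} exactly when $w$ solves \eqref{RI} with $\Delta$ replaced by $\Delta_{x'}+L^{-2}\Delta_y$ and $I$ replaced by
\[
 I_N(\tau)=N^2\big(\gamma t-\sigma_0+[0,1]\big).
\]
If $A^2N^{2s-d}L^{d-d_0}=\lambda^2$, then
\begin{equation}\label{norm}
 \|u(t)\|_{H^s}^2=\lambda^2\iint\big(N^{-2}+|\xi|^2+L^{-2}|\zeta|^2\big)^s|\hat w(\tau,\xi,\zeta)|^2\,d\xi\,d\zeta .
\end{equation}

\begin{proposition}\label{transfer}
Let $d_0\leq d$ and $d_0p>2$. Suppose that either $I=\R$ and $s<s_m$, or $I=(0,\infty)$ and $s<s_i$. If \eqref{RI} amplifies $\dot H^s(\R^{d_0})$, then norm inflation occurs for \eqref{GT} in $H^s(\R^d)$.
\end{proposition}

\begin{proof}
Let $V$ be a solution with $\|V(T)\|_{\dot H^s}>K\|V(0)\|_{\dot H^s}$. Choose $\chi\in C_c^\infty(\R^{d-d_0})$ with $0\leq\chi\leq1$ and $|\{\chi=1\}|\geq\frac12\|\chi\|_2^2>0$. Put
\[
 W(\tau,x',y)=\chi(y)V(\chi(y)^p\tau,x').
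\]
For each $y$ this solves \eqref{RI} in the variable $x'$.

Fix $\lambda$ by $\lambda\|\chi\|_2\|V(0)\|_{\dot H^s}=\epsilon/2$, take $L=\log N$, and let $N\to\infty$. For bounded $\tau$ we have
\[
 |t|\leq N^{-p(s_m-s)+o(1)},\qquad N^2|t|\leq N^{-p(s_i-s)+o(1)}.
\]
Take $\sigma_0=\frac12$ in the first case and $\sigma_0=0$ in the second. Then $t\to0$ and $I_N(\tau)\to I$.

By Lemma~\ref{multi}, the integrand in the equation for $w$ has multilinear norm $O(\jb\sigma^{-d_0p/2})$ on $\Sigma^k(\R^d)$, uniformly in $L$. It converges strongly for each $\sigma$ as $L\to\infty$. Lemma~\ref{stab} therefore gives solutions with $w(0)=W(0)$ and $w(T)\to W(T)$ in $\Sigma^k$. They are Schwartz by \eqref{tame}.

By \eqref{norm}, $\|u(0)\|_{H^s}\to\epsilon/2$; for $s<0$ the weight there is dominated by $|\xi|^{2s}$. At the time corresponding to $\tau=T$, Fatou's lemma gives
\[
 \liminf\|u\|_{H^s}^2\geq\lambda^2\,|\{\chi=1\}|\,\|V(T)\|_{\dot H^s}^2\geq K^2\epsilon^2/8 .
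\]
It remains to take $K$ large.
\end{proof}

\section{Reduction to discrete systems}\label{reduction}

In this section $I=\R$, $d_0$ is as in Theorem~\ref{growth}, and $x=(x_1,x')$. We introduce an index set $\cP$, a frequency $\xi(g)\in\R^{d_0-1}$ for each $g\in\cP$, and a polynomial differential equation on $\ell^1(\cP)$.

For $p\geq4$, let $\Gamma$ be the group $\R\times\R\times\Z$, and put $\xi(E,\xi,j)=\xi$ and
\[
 \cP=\{(\xi^2,\xi,0):\xi\in\R\}\cup\{(0,0,j):j\in\Z\}.
\]
The system, with all indices in $\cP$, is
\begin{equation}\label{D1}
 \dot c_g=iq\sum_{g_0-g_1+\dots+g_p=g}c_{g_0}\bar c_{g_1}\cdots c_{g_p}.
\end{equation}
For $p=2$, let $\cP=\R^2$ and $\xi(g)=g$. With $\Omega=|\xi_0|^2-|\xi_1|^2+|\xi_2|^2-|\xi|^2$, the system is
\begin{equation}\label{D2}
 \dot c_\xi=i|c_\xi|^2c_\xi+i\sum_{\xi_0-\xi_1+\xi_2=\xi,\ \Omega=0}c_{\xi_0}\bar c_{\xi_1}c_{\xi_2}.
\end{equation}
We write $\|c\|_s^2=\sum_g|\xi(g)|^{2s}|c_g|^2$. Frequency zero has weight $0$ if $s>0$ and weight $\infty$ if $s<0$.

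\begin{proposition}\label{reduce}
Let $s\neq0$. Suppose that the discrete system has a solution with $c(0)$ finitely supported and $\|c(T)\|_s>K\|c(0)\|_s$. Then \eqref{RI} has a Schwartz solution with $\|V(T')\|_{\dot H^s}>K\|V(0)\|_{\dot H^s}$ for some $T'$.
\end{proposition}

Let $\chi(y)=\chi_1(y_1)\chi_2(y')$, where $0\leq\chi\leq1$ and both $\chi_1$ and $\hat\chi_2$ belong to $C_c^\infty$. Define
\[
 \phi_g(t,y)=\chi(y)\,c_g(\chi(y)^pt),\qquad \nu_t=\sum_g\|\phi_g(t)\|_2^2\,\delta_{(0,\xi(g))}.
\]
For each $y$, the sequence $\phi(t,y)$ solves the discrete system. Since $c$ is smooth in $t$ with values in $\ell^1$, every Schwartz seminorm of $\phi_g$ is summable in $g$.

\begin{lemma}\label{synth}
There are Schwartz solutions $V_R$ of \eqref{RI} and times $T_R$ such that, as $R\to\infty$, the measures with densities $R^{d_0}|\hat V_R(0,R\,\cdot)|^2$ and $R^{d_0}|\hat V_R(T_R,R\,\cdot)|^2$ converge weakly to $\nu_0$ and $\nu_T$. The support of the first lies within $o(1)$ of the support of $\nu_0$.
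\end{lemma}

\begin{proof}[Proof of Proposition~\ref{reduce}]
We can choose such functions $\chi$ converging in $L^2$ and almost everywhere to the indicator of the unit cube. By Fatou's lemma, one of them satisfies
\[
 \int|\xi|^{2s}d\nu_T=\int\chi^2\,\|c(\chi^pT)\|_s^2\,dy>K^2\|\chi\|_2^2\|c(0)\|_s^2=K^2\int|\xi|^{2s}d\nu_0 .
\]
By Lemma~\ref{synth}, $R^{-2s}\|V_R(0)\|_{\dot H^s}^2\to\int|\xi|^{2s}d\nu_0$. By lower semicontinuity, the lower limit of $R^{-2s}\|V_R(T_R)\|_{\dot H^s}^2$ is at least $\int|\xi|^{2s}d\nu_T$.
\end{proof}

To prove Lemma~\ref{synth}, we will write $V_R=\sum_g\cE_{R,g}f_{R,g}$ with the following properties.
\begin{enumerate}[(i)]
\item The maps $\cE_{R,g}$ are isometries of $L^2$, up to a factor depending only on $R$.
\item After a rescaling of time, $f_R$ converges in $\ell^1L^2$ to a (partial) Fourier transform of $\phi$, with equality at $t=0$.
\item For fixed $f\in L^2$ and $g\in\cP$, all but a fraction $o(1)$ of the mass of $\cE_{R,g}f$ lies on a set of frequencies within $o(R)$ of $(0,R\xi(g))$. These sets are eventually disjoint for distinct $g$. For the initial profiles, all of the mass lies there.
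\end{enumerate}
The symmetry $V\mapsto\lambda V(\lambda^pt)$ removes the constant factors. The lemma then follows by truncating the sum over $g$.

\subsection{Proof of Lemma~\ref{synth} for $p\geq4$}
Let $\Ai(x)=\frac1{2\pi}\int e^{i(\eta^3/3+x\eta)}d\eta$ be the Airy function. It satisfies $|\Ai(x)|\lesssim\jb x^{-1/4}$, so $\Ai\in L^{p+2}$. For $w=(E,\zeta)\in\R^2$ put $\kappa(w)=E-\zeta^2$, and define
\[
 \cA G(x)=\int G(w)\Ai(x_1-\kappa(w))\,e^{i\zeta x_2}\,dw .
\]
Then
\begin{equation}\label{airyFT}
 \widehat{\cA G}(\eta,\zeta)=e^{i(\eta^3/3+\eta\zeta^2)}\int e^{-iE\eta}G(E,\zeta)\,dE .
\end{equation}
Hence $\cA/\sqrt{2\pi}$ is unitary and is an automorphism of the Schwartz space.

Shifting $\eta$ by $\sigma$ in the Airy integral gives $e^{i\sigma\partial^2}\Ai=e^{i(x\sigma-2\sigma^3/3)}\Ai(x-\sigma^2)$. Therefore
\[
 (e^{i\sigma\Delta}\cA G)(x_1+\sigma^2,x_2)=e^{i(x_1\sigma+\sigma^3/3)}\int G(w)\Ai(x_1-\kappa(w))\,e^{i(\zeta x_2-E\sigma)}\,dw .
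\]
For Schwartz $G$ and $G'$, insert this into $\int\langle\cN_\sigma(\cA G),\cA G'\rangle\,d\sigma$. The prefactors cancel. Integrating first in $(\sigma,x_2)$ and then in $x_1$, we find that \eqref{RI} for $V=\cA G$ reads
\begin{equation}\label{Geq}
 \dot G(w)=2\pi i\int_{w_0-w_1+\dots+w_p=w}C\big(\kappa(w_0),\dots,\kappa(w_p),\kappa(w)\big)\,G(w_0)\overline{G(w_1)}\cdots G(w_p),
\end{equation}
where
\[
 C(\kappa_0,\dots,\kappa_{p+1})=\int_\R\prod_{l=0}^{p+1}\Ai(x-\kappa_l)\,dx .
\]
By H\"older's inequality, $C$ is bounded and continuous, and it tends to zero when some difference $\kappa_l-\kappa_m$ tends to infinity. Also $C(0)>0$. By Young's inequality, \eqref{Geq} is an ordinary differential equation in $L^1\cap L^2$. By uniqueness in that space, any solution with Schwartz data is $\cA^{-1}$ of the global Schwartz solution of \eqref{RI}.

For $g=(E_g,\xi,j)\in\Gamma$ put $\xi_{R,g}=R\xi+jR^{-1/2}$, and look for a solution
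\[
 G(E,\zeta)=\sum_{g\in\Gamma}R^{5/2}f_g\big(R^{1/2}(E-R^2E_g),\,R^2(\zeta-\xi_{R,g})\big).
\]
The centers depend additively on $g$. So $G$ solves \eqref{Geq} provided that
\begin{equation}\label{feq}
 \dot f_g(w)=2\pi i\sum_{g_0-\dots+g_p=g}\ \int_{w_0-\dots+w_p=w}C_R\,f_{g_0}(w_0)\overline{f_{g_1}(w_1)}\cdots f_{g_p}(w_p).
\end{equation}
Here $C_R$ is $C$ evaluated at $\kappa_R(g_0,w_0),\dots,\kappa_R(g_p,w_p),\kappa_R(g,w)$, where
\[
 \kappa_R\big(g,(e,z)\big)=R^2E_g+R^{-1/2}e-(\xi_{R,g}+R^{-2}z)^2
 =R^2(E_g-\xi^2)-2R^{1/2}\xi j+o(1).
\]
The right side of \eqref{feq} is bounded on $\ell^1(\Gamma;L^1\cap L^2)$ uniformly in $R$. Moreover $\kappa_R(g,w)\to0$ if $g\in\cP$, and $|\kappa_R(g,w)|\to\infty$ otherwise.

Suppose that $f$ is supported in $\cP$. By dominated convergence, the right side of \eqref{feq} converges to the same expression with $C_R$ replaced by $C(0)$ for $g\in\cP$, and by $0$ for $g\notin\cP$. The Fourier transform turns the convolutions into products, so the limit equation is solved by
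\[
 f_g(t,w)=(2\pi)^{-2}\int e^{-iw\cdot y}\,\phi_g\big(2\pi C(0)t/q,\,y\big)\,dy .
\]
Lemma~\ref{stab} now gives (ii). Properties (i) and (iii) follow from \eqref{airyFT}, because the term of index $g$ lives at frequencies $\eta=O(R^{1/2})$ and $\zeta=\xi_{R,g}+O(R^{-2})$. At time zero its Fourier transform has modulus proportional to
\[
 \chi_1(-R^{-1/2}\eta)\,\big|\hat\chi_2\big(R^2(\zeta-\xi_{R,g})\big)\big|,
\]
which is compactly supported. \qed

\subsection{Proof of Lemma~\ref{synth} for $p=2$}
Let $L=e^R$, and look for a solution
\[
 V(t,x)=\sum_{\xi\in\R^2}e^{iR\xi\cdot x'}f_\xi(Rt,x_1,x'/L).
\]
On the term of index $\xi$, the propagator $e^{i\sigma\Delta}$ acts as $e^{-i\sigma R^2|\xi|^2}U(a,b_\xi)$, with
\[
 a=(\sigma,\sigma/L^2,\sigma/L^2),\qquad b_\xi=(0,2\sigma R\xi/L).
\]
So $V$ solves \eqref{RI} provided that
\begin{equation}\label{feq2}
 \dot f_\xi=\frac iR\sum_{\xi_0-\xi_1+\xi_2=\xi}\int_\R e^{-i\sigma R^2\Omega}\,\Psi_\sigma\,d\sigma,\qquad \Psi_\sigma=U(a,b_\xi)^{-1}[u_0\bar u_1u_2],
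\end{equation}
where $u_l=U(a,b_{\xi_l})f_{\xi_l}$. By Lemma~\ref{multi}, the trilinear norm of $\Psi_\sigma$ on $\Sigma^k$, $k\geq2$, is $O(\jb\sigma^{-1}\jb{\sigma/L^2}^{-2})$. Hence the right side of \eqref{feq2} is bounded on $\ell^1(\R^2;\Sigma^2)$ uniformly in $R$.

We compute the limit of one term for Schwartz $f_{\xi_l}$. The regions $|\sigma|\leq1$ and $|\sigma|\geq L^2$ contribute $O(1/R)$. In between, put $|\sigma|=L^\theta$ with $0<\theta<2$, so that $d\sigma/R=|\sigma|\,d\theta$. With $m=e^{ix_1^2/4\sigma}$, the explicit kernel of the propagator gives
\[
 |\sigma|\,e^{-i\sigma\partial_1^2}\big[e^{i\sigma\partial_1^2}h_0\cdot\overline{e^{i\sigma\partial_1^2}h_1}\cdot e^{i\sigma\partial_1^2}h_2\big]
 =\tfrac12\,\bar m\,\cF_1^{-1}\big[\cF_1(mh_0)\,\overline{\cF_1(mh_1)}\,\cF_1(mh_2)\big].
\]
For fixed $\theta$ we have $m\to1$ and $\sigma/L^2\to0$. If $\theta<1$, the translations $b_{\xi_l}$ tend to zero. If $\theta>1$, they cancel when $\xi_0=\xi_1=\xi_2$, and otherwise they separate two of the factors. Therefore
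\[
 |\sigma|\Psi_\sigma\longrightarrow\tfrac12\cF_1^{-1}\big[\cF_1f_{\xi_0}\,\overline{\cF_1f_{\xi_1}}\,\cF_1f_{\xi_2}\big]
\]
when $\theta<1$, and also when $\theta>1$ and the three indices agree. In the remaining case the limit is zero. The convergence holds in $L^2$, and hence in $\Sigma^2$ because of the bound in $\Sigma^3$.

For $\Omega\neq0$ we have $\int_0^1e^{\mp iR^2\Omega L^\theta}d\theta\to0$. Adding the two signs of $\sigma$, we see that $\theta<1$ produces the sum in \eqref{D2} and $\theta>1$ produces the additional term $i|c_\xi|^2c_\xi$. So the limit equation is solved by $f_\xi=\cF_1^{-1}\phi_\xi$, and Lemma~\ref{stab} gives (ii). Properties (i) and (iii) are immediate.

Finally, by \eqref{decay}, $\|e^{i\sigma\Delta}V\|_{L^2_\sigma L^\infty_x}$ is bounded in time. Solutions with this property are unique, by Gronwall's inequality in $L^2$. So $V$ is the Schwartz solution with the same data. \qed

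\section{Cascades in the discrete systems}

Theorem~\ref{growth} follows from Proposition~\ref{reduce} and the next statement.

\begin{proposition}\label{cascade}
Let $s\notin\{0,1\}$ and $K>0$. Each of \eqref{D1} and \eqref{D2} has a solution with $c(0)$ finitely supported and $\|c(T)\|_s>K\|c(0)\|_s$.
\end{proposition}

\subsection{Negative regularity}
For \eqref{D1}, start with amplitude $1$ at the frequencies $1,3,4$ and zero elsewhere. The tuple
\begin{equation}\label{tuple}
 (\xi_0,\dots,\xi_p)=(1,3,1,3,4,1,\dots,1)
\end{equation}
has vanishing alternating sum and vanishing alternating sum of squares. For \eqref{D2}, use in the same way the tuple $((1,0),(1,1),(0,1))$. All terms in $-i\dot c_0(0)$ are nonnegative, and one is positive. So $c_0(T)\neq0$ for small $T\neq0$, and $\|c(T)\|_s=\infty$ for $s<0$.

From now on $s>0$ and $s\neq1$.

\subsection{A monotone chain}
Let $r=2$ with frequencies in $\R^2$, or $r=3$ with frequencies in $\R$. A tuple $(\xi_1,\dots,\xi_r;\xi)$ of nonzero frequencies is \emph{resonant} if
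\[
 \xi=\xi_1+\dots+\xi_r,\qquad |\xi|^2=|\xi_1|^2+\dots+|\xi_r|^2 .
\]
We call $\xi$ the parent and the $\xi_l$ the children. Let $S(b)=\sum b_{\xi_1}\cdots b_{\xi_r}\bar b_\xi$, summed over ordered resonant tuples. Consider the system
\begin{equation}\label{merge}
 \dot b_\xi=\partial_{\bar b_\xi}(S-\bar S)-i\beta|b_\xi|^2b_\xi\qquad(\xi\neq0),
\end{equation}
where $\beta$ is any real number if $r=3$, and $\beta=0$ if $r=2$. Both discrete systems will be reduced to \eqref{merge}.

\begin{lemma}\label{sets}
For every $n\geq1$, and every $m>n$ if $r=3$, there are disjoint finite nonempty sets $\Lambda_0,\dots,\Lambda_n$ of nonzero frequencies with the following properties.

Every resonant tuple with at least $r$ entries in $\Lambda=\bigcup\Lambda_j$ is a \emph{family}: for some $1\leq j\leq n$, its parent lies in $\Lambda_j$, its children are distinct points of $\Lambda_{j-1}$, and $|\xi_l|\leq\frac34|\xi|$.

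For $1\leq j\leq n$, ignoring the order of the children, each point of $\Lambda_j$ is the parent of $\pi_j$ families and each point of $\Lambda_{j-1}$ is a child in $\kappa_j$ families. Here $\pi_j=\kappa_j=1$ if $r=2$, and
\[
 \pi_j=m-n+j,\qquad \kappa_j=(n-j+1)m\qquad\text{if }r=3 .
\]
\end{lemma}

\begin{proof}
Let $r=2$. Start with a single point $\Lambda_n$, and split points one at a time. The children $\zeta$ and $\xi-\zeta$ of $\xi$ lie on the circle with diameter $[0,\xi]$, and we take both of length close to $|\xi|/\sqrt2$. For each new point $\zeta$ and old point $\eta$ we must avoid
\[
 \zeta=\eta,\qquad \zeta\cdot\eta=0,\qquad \eta\cdot(\zeta-\eta)=0,\qquad \zeta\cdot(\eta-\zeta)=0\quad(\eta\neq\xi).
\]
Each condition describes a point, a line or a different circle, so only finitely many choices are excluded. The two new points are orthogonal, so neither can be a child of the other.

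Let $r=3$. Take a complete tripartite graph with parts $V_0,V_1,V_2$ of size $m$, and attach a variable $t_a$ to each vertex. Give the edge $(a,b)\in V_l\times V_{l+1}$, with $l$ modulo $3$, the value $1/(t_a-t_b)$. Give a triangle the sum of the values of its edges. The reciprocals of these three values add up to zero, so the edges and the triangle form a resonant tuple.

Take $m$ such graphs. Choose all the $t_a$ algebraically independent over $\mathbb Q$, with $|t_a-l|<10^{-2}$ for $a\in V_l$. The edges are then close to $-1,-1,\frac12$ and the triangles are close to $-\frac32$, which gives the bound $\frac34$. Let $\Lambda_j$ be the set of products $e_1\cdots e_m$, where $e_i$ is an edge or a triangle of the $i$th graph and exactly $n-j$ of the factors are edges. Families arise by replacing one triangle with each of its edges. This gives the stated counts.

We show that there are no other resonances. By algebraic independence, we may treat all values as rational functions. Each edge or triangle depends on exactly the variables at its vertices. Hence distinct products are not proportional.

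Suppose that three entries of a resonant tuple lie in $\Lambda$. Two of them, say $\xi_1$ and $\xi_2$, are children. Two children determine the whole tuple. Indeed, the remaining child and the parent equal $\xi_2\,g(\xi_1/\xi_2)$, with
\[
 g(x)=\frac{-x}{1+x}\qquad\text{and}\qquad g(x)=\frac{1+x+x^2}{1+x}
\]
respectively. We cannot have $\xi_1=\xi_2$, since $g(1)\in\{-\frac12,\frac32\}$.

Suppose that $\xi_1$ and $\xi_2$ differ in at least two factors. Then $\xi_1/\xi_2=xy$, where $x$ and $y$ are nonconstant functions of the variables of disjoint sets of graphs. The quotient of the third entry by $\xi_2$ factors in the same way. So $g(xy)$ is locally a function of $x$ times a function of $y$. This forces $g$ to be a power, which it is not.

Thus $\xi_1$ and $\xi_2$ differ in exactly one factor, and the third entry agrees with them in all the other factors. We are left with a relation $e''=e'g(e/e')$ among three edges or triangles of one graph. They are distinct, because $g(e/e')$ is nonconstant and the relation is symmetric in $e,e'$. Differentiating the relation shows that a variable occurring in one of the three must occur in another. Each of the three has at most one vertex in each part. So only one vertex of each part is used, and all three belong to one triangle.

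If $e$ or $e'$ were the triangle itself, then $e''$ would be an edge, too small to be the parent. Two edges would then be children, and the third child would be the third edge, a contradiction. So $e$ and $e'$ are edges of a triangle, and the tuple is a family.
\end{proof}

\begin{lemma}\label{chain}
For every $K$, the system \eqref{merge} has a solution supported in a fixed finite set with $\|b(T)\|_s>K\|b(0)\|_s$ for some $T\in\R$.
\end{lemma}

\begin{proof}
By Lemma~\ref{sets}, the ansatz $b=a_j$ on $\Lambda_j$ and $b=0$ off $\Lambda$ reduces \eqref{merge} to
\[
 \dot a_j=r!\big(\pi_ja_{j-1}^r-\kappa_{j+1}\bar a_j^{\,r-1}a_{j+1}\big)-i\beta|a_j|^2a_j,\qquad a_{-1}=a_{n+1}=0 .
\]
Take $a(0)=(1,0,\dots,0)$. Rescale time by $2$ if $r=2$. If $r=3$, rescale it by $6m$ and let $m\to\infty$. On bounded time intervals the solution equals, or converges to, the real solution of
\begin{equation}\label{KP}
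 \dot a_j=a_{j-1}^r-\beta_ja_j^{r-1}a_{j+1},
\end{equation}
where $\beta_j=1$ if $r=2$ and $\beta_j=n-j$ if $r=3$.

Let $\mu_j=\beta_0\cdots\beta_{j-1}$, with $\mu_0=1$. The flow \eqref{KP} preserves $\sum\mu_ja_j^2=1$, so the solution is global and all its derivatives are bounded. It also preserves nonnegativity. Hence $a_n$ increases to a limit. Since $\ddot a_n$ is bounded, $a_{n-1}^r=\dot a_n\to0$. Similarly, if $a_j\to0$ for some $j\geq1$, then $\dot a_j\to0$, and \eqref{KP} gives $a_{j-1}\to0$. Therefore
\[
 \mu_na_n^2\to1,\qquad a_j\to0\quad(j<n)\qquad\text{as }t\to\infty .
\]

Put $\lambda=(4/3)^{2s-2}$ and $W_j=\sum_{\xi\in\Lambda_j}|\xi|^{2s}$. If $s>1$, every family satisfies $|\xi|^{2s}\geq\lambda\sum_l|\xi_l|^{2s}$. Summing over families gives $\pi_jW_j\geq\lambda\kappa_jW_{j-1}$, and so
\[
 \frac{\|b(T)\|_s^2}{\|b(0)\|_s^2}\geq\sum_j\lambda^j|a_j(T)|^2\prod_{i=1}^j\frac{\kappa_i}{\pi_i}.
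\]
If $s<1$, these inequalities are reversed. The product equals or tends to $\mu_j$. So the right side tends to $\lambda^n$ when we let $m\to\infty$ and then the rescaled time tend to infinity.

For $s>1$ we have $\lambda>1$, and we take $n$ large. For $s<1$ we have $\lambda<1$; we take $n$ large and exchange the roles of the initial and final times.
\end{proof}

\subsection{Proof of Proposition~\ref{cascade} for $p=2$}
The terms of the sum in \eqref{D2} with $\xi_0=\xi$ or $\xi_2=\xi$ add up to $2\|c\|_{\ell^2}^2c_\xi-|c_\xi|^2c_\xi$. The second of these cancels the additional term in \eqref{D2}, and a common phase rotation removes the first. What remains is the sum over rectangles with four distinct vertices. At most one vertex is zero.

Put $c_\xi=\epsilon b_\xi$ for $\xi\neq0$, and $\tau=\epsilon t$. For bounded $c_0$ and $\|b\|_{\ell^1}$,
\[
 \partial_\tau c_0=O(\epsilon^2),\qquad \partial_\tau b_\xi=i\bar c_0\,\partial_{\bar b_\xi}S+ic_0\,\partial_{\bar b_\xi}\bar S+O_{\ell^1}(\epsilon),
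\]
with $r=2$. Take $c_0(0)=i$, and take $b(0)$ from Lemma~\ref{chain}. As $\epsilon\to0$, $b$ converges in $\ell^1$ to the solution of \eqref{merge}. The mode $c_0$ does not contribute to $\|c\|_s$, and $\|\cdot\|_s$ is lower semicontinuous. This proves the claim. \qed

\subsection{Proof of Proposition~\ref{cascade} for $p\geq4$}
Here $q\geq3$ and $r=3$. Write $z_\xi=c_{(\xi^2,\xi,0)}$ for $\xi\neq0$, and
\[
 B(y)=\sum_jc_{(0,0,j)}e^{2\pi ijy},\qquad y\in\R/\Z .
\]
Let $h(B,z)$ be the mean value over $(\sigma,x)\in\R^2$ of $|B+\sum z_\xi e^{i(\xi x-\xi^2\sigma)}|^{2q}$. Then \eqref{D1} reads
\[
 \dot B(y)=i\,\partial_{\bar B}h(B(y),z),\qquad \dot z_\xi=i\int\partial_{\bar z_\xi}h(B(y),z)\,dy .
\]
We solve this with $B$ Lipschitz, which makes its Fourier coefficients summable. Since $y$ enters the first equation only through the data, the solution continues as long as $\|B\|_\infty+\|z\|_{\ell^1}$ stays bounded.

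On the line, three nonzero frequencies are never resonant, and resonances between two pairs are trivial. With $\rho=|B|^2$, $\omega=\binom q2^2$ and $\alpha=q\binom q3$, the binomial theorem therefore gives
\begin{equation}\label{h}
\begin{split}
 h={}&\rho^q+q^2\rho^{q-1}\|z\|_{\ell^2}^2+\omega\rho^{q-2}\big(2\|z\|_{\ell^2}^4-\|z\|_{\ell^4}^4\big)\\
 &+2\alpha\rho^{q-3}\Re\big(\bar B^2S(z)\big)+h_5 .
\end{split}
\end{equation}
The remainder $h_5$ is a polynomial, bounded on bounded sets of $\mathbb C\times\ell^1$, whose terms have degree at least five in $z$.

\smallskip
\emph{Step 1: choice of the background.} We need part of $B$ to rotate at the same speed as $z$, and to keep doing so while they exchange mass. Let $Y=[0,\mu]$, and put
\[
 \rho_0(y)=e^{-\varrho\operatorname{dist}(y,Y)},\qquad \sm_k=\int\rho_0^k\,dy .
\]
We claim that $\mu\in(0,\frac1q)$ and $\varrho>0$ can be chosen so that
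\begin{equation}\label{tune}
 q\,\sm_{q-1}=1,\qquad \tfrac1\mu+q(q-1)\sm_{q-2}=2q .
\end{equation}
For each $\mu$, the first equation has a unique solution $\varrho(\mu)$. It is continuous in $\mu$ and tends to infinity as $\mu\uparrow\frac1q$. In that limit $\sm_{q-2}\to\frac1q$, since $q\geq3$, so the left side of the second equation tends to $2q-1$. As $\mu\to0$ it tends to infinity. The claim follows by continuity. Note that $q\,\sm_{q-2}>1$.

\smallskip
\emph{Step 2: slow variables.} By Lemma~\ref{chain} and a rescaling of time, there is a finitely supported solution $b^*$ of
\[
 \partial_\tau b_\xi=\alpha\mu\,\partial_{\bar b_\xi}(S-\bar S)-2i\omega\sm_{q-2}|b_\xi|^2b_\xi
\]
with $\|b^*(T)\|_s>K\|b^*(0)\|_s$. Write
\[
 z=\epsilon e^{i\Theta}b,\quad B=\sqrt\rho\,e^{i(\Theta+\psi)},\quad \rho=\rho_0+\epsilon^2J,\quad M=\|b\|_{\ell^2}^2,\quad \tau=\epsilon^2t,
\]
where $\Theta(0)=0$ and $\partial_t\Theta=\int(q^2\rho^{q-1}+4\omega\epsilon^2M\rho^{q-2})\,dy$. As initial data take $b=b^*(0)$, $\psi=\pi/4$, and the constant
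\[
 J=J_0:=M(0)\,\frac{1/\mu-q}{q\,\sm_{q-2}-1}.
\]
In polar coordinates the equation for $B$ is $\dot\rho=-\partial_{\arg B}h$ and $\frac d{dt}\arg B=\partial_\rho h$. Put $\zeta=\int\rho_0^{q-2}e^{-2i\psi}dy$, and let primes denote $\partial_\tau$. From \eqref{h} and the first equation of \eqref{tune},
\begin{align}
 b_\xi'&=i\alpha\,\partial_{\bar b_\xi}(\zeta S+\bar\zeta\bar S)-2i\omega\sm_{q-2}|b_\xi|^2b_\xi+O(\epsilon),\label{beq}\\
 J'&=-4\alpha\rho_0^{q-2}\Im\big(e^{-2i\psi}S\big)+O(\epsilon),\label{Jeq}\\
 \psi'&=\epsilon^{-2}q(\rho_0^{q-1}-1)+q(q-1)\Xi+O(\epsilon^2),\label{psieq}
\end{align}
where $S=S(b)$ and
\[
 \Xi=\rho_0^{q-2}(J+qM)-q\int\rho_0^{q-2}J\,dy-q(q-1)\sm_{q-2}M .
\]
The errors are measured in $\ell^1$ and $L^\infty$. They are uniform while $\|b\|_{\ell^1}$ and $\|J\|_\infty$ stay bounded.

\smallskip
\emph{Step 3: averaging.} Work on the largest time interval, starting at $0$ and ending no later than $T$, on which $\|b-b^*\|_{\ell^1}\leq1$. For small $\epsilon$, \eqref{Jeq} keeps $J$ bounded there, and $b'$ and $\Xi$ are bounded too.

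For $y\notin Y$, \eqref{psieq} shows that $e^{-2i\psi}$ is the product of $\exp(2iq\epsilon^{-2}(1-\rho_0^{q-1})\tau)$ and a function with bounded $\tau$-derivative. Integrate by parts in $\tau$. The contribution of this $y$ to the time integrals of the main terms in \eqref{beq} and \eqref{Jeq} is
\[
 O\big(\min\{1,\epsilon^2/(1-\rho_0(y))\}\big),
\]
and the integral of this over $y\notin Y$ is $o(1)$.

Hence, up to errors $o(1)$ in the integral equations, $(b,J|_Y,\psi|_Y)$ solves the system obtained from \eqref{beq}--\eqref{psieq} by dropping the error terms and substituting
\[
 \zeta=\int_Ye^{-2i\psi}\,dy,\qquad \int\rho_0^{q-2}J\,dy=\sm_{q-2}J_0+\int_Y(J-J_0)\,dy .
\]
Since $\rho_0=1$ on $Y$, this system does not involve $\epsilon$. It is locally Lipschitz on $\ell^1\times L^\infty(Y)^2$. We claim that it has the solution
\[
 b=b^*,\qquad \psi=\pi/4,\qquad J=J_0-(M-M(0))/\mu .
\]
Indeed, $\zeta=-i\mu$, so \eqref{beq} is the equation for $b^*$. That equation gives $M'=4\alpha\mu\Im(e^{-2i\psi}S)$, which is \eqref{Jeq}. Finally,
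\[
 \Xi=J_0(1-q\,\sm_{q-2})+M(0)\big(\tfrac1\mu-q\big)+M\big(2q-\tfrac1\mu-q(q-1)\sm_{q-2}\big)=0
\]
by the choice of $J_0$ and by \eqref{tune}.

Gronwall's inequality now shows that the interval reaches $T$, and that $b(T)\to b^*(T)$ in $\ell^1$ as $\epsilon\to0$. Since $B$ does not contribute to $\|c\|_s$, we have $\|c(T/\epsilon^2)\|_s>K\|c(0)\|_s$ for small $\epsilon$. Fix such an $\epsilon$. By continuous dependence in $\ell^1(\cP)$, the inequality survives when the Fourier series of $B(0)$ is truncated at a high order. The data are then finitely supported. \qed

\section{The sharp range of norm inflation}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d_0$ be as in Theorem~\ref{growth}. The hypotheses give $d_0\leq d$ and $s_m>0$. For $s<s_m$ with $s\notin\{0,1\}$, inflation follows from Theorem~\ref{growth} and Proposition~\ref{transfer}.

Next let $s=1<s_i$. This case is treated in \cite{Kow}. We include a proof which gives, for both signs of $\gamma$, a solution that is smooth up to the time of inflation. Take a nonzero Schwartz solution of \eqref{RI} on $\R^{d_0}$ with $I=(0,\infty)$, and follow it backward in time. Since $d_0p>4$, Lemma~\ref{virial} shows that $\cV(t)\leq\cV(0)$ for $t\leq0$ and that $\dot\cD$ is a nonzero constant. If the solution exists for all $t\leq0$, then $\cK\geq\cD^2/\cV\to\infty$. If it does not, then $\cK$ is unbounded by \eqref{strich}. In either case the equation amplifies $\dot H^1$, and Proposition~\ref{transfer} applies.

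It remains to exclude inflation in the other cases. For $s=0$, mass is conserved. For $s\geq s_m$, we argue as in \cite[Proposition~3.1]{Kow}. Use the fractional product rule with the differentiated factor in $L^{p+1}_\sigma L_x^{2d(p+1)/(d(p+1)-4)}$ and the others in $L^{p+1}_\sigma L_x^{dp(p+1)/2}$. The Strichartz and Sobolev inequalities then give
\[
 \int_0^1\|\cN_\sigma(u)\|_{H^s}\,d\sigma\lesssim\|u\|_{\dot H^{s_m}}^p\|u\|_{H^s}.
\]
So small data in $H^s$ stay small for unit time.

Finally, let $s=1$ and $s_i\leq1$. The last condition is equivalent to $s_*:=\frac d2-\frac{d+2}{p+2}\leq1$, and $s_*\geq0$ because $dp\geq4$. The Strichartz and Sobolev inequalities give
\[
 \|e^{i\sigma\Delta}u\|_{L^{p+2}_{\sigma,x}}\lesssim\|u\|_{\dot H^{s_*}}\leq\|u\|_{H^1}.
\]
Conservation of mass and energy yields
\[
 \|u(t)\|_{H^1}^2\lesssim\|u(0)\|_{H^1}^2+\|u(0)\|_{H^1}^{p+2}+\|u(t)\|_{H^1}^{p+2}.
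\]
By a continuity argument, small data in $H^1$ stay small.
\end{proof}

\section{Norm inflation in low dimensions}

We prove Theorem~\ref{low}. For the first two parts, take $\hat V_0\in C_c^\infty(\R^d\setminus\{0\})$ nonnegative. Then
\begin{equation}\label{zero}
 \widehat{\cN_\sigma(V_0)}(0)=\int e^{-i\sigma\Omega}\,d\nu,\qquad \Omega=\sum_l(-1)^l|\xi_l|^2,
\end{equation}
where $\nu$ is a positive multiple of the measure with density $\prod_l\hat V_0(\xi_l)$ on $\{\xi_0-\xi_1+\dots+\xi_p=0\}$. On this subspace $d\Omega$ vanishes only where all the $\xi_l$ agree, that is, at the origin. So the image of $\nu$ under $\Omega$ has a smooth compactly supported density. We also recall that $\|\hat f\|_\infty\lesssim\|f\|_{\Sigma^k}$ for $k>\frac d2$.

\subsection{Proof of part (a)}
Choose $\hat V_0$ positive at the entries of \eqref{tuple} if $d=1$, and at $(1,0)$, $(1,1)$, $(0,1)$ if $d=2$. The density just described is then positive at $\Omega=0$. So the integral of \eqref{zero} over $\sigma\in\R$ is nonzero.

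The solution of \eqref{RI} with $I=\R$ and data $V_0$ therefore has $\hat V(T,0)\neq0$ for small $T\neq0$. Hence $\|V(T)\|_{\dot H^s}=\infty$ for $s\leq-\frac d2$. Since $s<0\leq s_m$, Proposition~\ref{transfer} applies. \qed

\subsection{Proof of part (b)}
Choose $\hat V_0$ supported close to $\{1,2\}$ and positive at these points. On the support of $\nu$ we have $\Omega=-2\xi_0\xi_2<0$. So the integral of \eqref{zero} over $(0,\infty)$ is
\[
 z_0=\int\frac{d\nu}{i\Omega}\neq0 .
\]
By nonstationary phase, $\widehat{\cN_\sigma(V_0)}(\xi)$ decays rapidly in $\sigma$, uniformly for small $\xi$. Hence there is $c>0$ such that
\[
 \Big|\int_a^b\widehat{\cN_\sigma(V_0)}(\xi)\,d\sigma-z_0\Big|\leq\tfrac12|z_0|\qquad\text{for }|a|,|\xi|\leq c,\ b\geq c^{-1}.
\]

Use \eqref{rescale} with $d_0=1$, $\sigma_0=0$, $w(0)=V_0$ and $A=N^{5/3+\delta}$, where $0<\delta<\min(\frac13,-\frac76-s)$. Then
\[
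 I_N(\tau)=[\mu\tau,\mu\tau+N^2],\qquad \mu=\gamma N^4A^{-2}.
\]
Put $T=c/|\mu|$, which is a constant times a negative power of $N$. By Lemma~\ref{multi}, the nonlinearity has trilinear norm $O(\log N)$ on $\Sigma^1$. So the solution exists on $[0,T]$, and
\[
 w(T)=V_0+i\int_0^T\!\!\int_{I_N(\tau)}\cN_\sigma(V_0)\,d\sigma\,d\tau+O_{\Sigma^1}(T^2\log^2N).
\]
It follows that $|\hat w(T,\xi)|\gtrsim T$ for $|\xi|\leq1/N$. The corresponding time is $t=c/(|\gamma|N^2)$, and
\[
 \|u(t)\|_{H^s}\gtrsim AN^{-1}T\gtrsim N^{3\delta}\to\infty,\qquad \|u(0)\|_{H^s}\lesssim N^{s+7/6+\delta}\to0 .
\]
This proves part (b). \qed

\subsection{Proof of part (c)}
By parts (a) and (b), we may assume that $p\geq6$ and $-\frac12<s<s_i$. Use \eqref{rescale} with $d_0=1$, $\sigma_0=0$, $A=\lambda N^{1/2-s}$, and a fixed nonzero Schwartz function $w(0)$. Then $I_N(\tau)=[a,b]$ with
\[
 a=\mu\tau,\qquad b=a+N^2,\qquad \mu=\gamma N^4A^{-p}<0 .
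\]
Since $s<s_i$, we have $\mu\to0$ as $N\to\infty$.

By Lemma~\ref{virial}, $H+|\mu|\cK$ is conserved. So $|\mu|\cK\lesssim1$ uniformly in $N$, and the solution is global. For $\tau\leq0$ we have $0\leq a<b$, and the same lemma gives
\[
 \dot\cV\geq(2p-8)\int_a^b\sigma P\,d\sigma+4\mu^2\tau^2\dot\cK .
\]
Integration by parts shows that $\int_{-T}^0\tau^2\dot\cK\,d\tau\geq-T^2\cK(-T)$. Thus
\[
 \cV(-T)+(2p-8)\int_{-T}^0\!\int_a^b\sigma P\,d\sigma\,d\tau\leq\cV(0)+4\mu^2T^2\cK(-T)\lesssim1
\]
for $0\leq T\leq|\mu|^{-1/2}$. In this range, $[1,2]\subset[a,b]$ for large $N$. Since $|\mu|^{-1/2}\to\infty$, there are times $\tau_N\in[-|\mu|^{-1/2},0]$ at which $w_N=w(\tau_N)$ satisfies
\[
 \|xw_N\|_2\lesssim1,\qquad \int_1^2\|e^{i\sigma\Delta}w_N\|_{p+2}^{p+2}\,d\sigma\to0 .
\]
The corresponding times $t_N$ are $O(N^{-2})$.

The second property shows that $w_N\rightharpoonup0$ in $L^2$. The first bounds $\hat w_N$ in $H^1(\R)$. So $\hat w_N$ is uniformly bounded and tends to zero locally uniformly, while its $L^2$ norm is a positive constant. Consequently
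\[
 \|w_N\|_{\dot H^s}\to\infty\quad(s>0),\qquad \|w_N\|_{\dot H^s}\to0\quad(-\tfrac12<s<0).
\]
By \eqref{norm}, $\|u(0)\|_{H^s}\to\lambda\|w(0)\|_{\dot H^s}$. If $s>0$, then $\|u(t_N)\|_{H^s}\to\infty$, and we take $\lambda$ small. If $s<0$, then $\|u(t_N)\|_{H^s}\to0$; we take $\lambda$ large and use $u(t_N)$ as the initial datum. \qed

\begin{thebibliography}{99}

\bibitem{BB} M.~V. Berry and N.~L. Balazs. Nonspreading wave packets. \emph{Amer. J. Phys.}, 47:264--267, 1979.

\bibitem{BGHS} T.~Buckmaster, P.~Germain, Z.~Hani, and J.~Shatah. Analysis of the (CR) equation in higher dimensions. \texttt{arXiv:1610.05736}.

\bibitem{CK} R.~Carles and T.~Kappeler. Norm-inflation for periodic NLS equations in negative Sobolev spaces. \texttt{arXiv:1507.04218}.

\bibitem{Chen} X.~Chen. Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus. \texttt{arXiv:2611.24906}.

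\bibitem{CHL} M.-R. Choi, Y.~Hong, and Y.-R. Lee. Global existence versus finite time blowup dichotomy for the dispersion managed NLS. \emph{Nonlinear Anal.}, 251:113696, 2025.

\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao. Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. \emph{Invent. Math.}, 181:39--113, 2010.

\bibitem{FGH} E.~Faou, P.~Germain, and Z.~Hani. The weakly nonlinear large-box limit of the 2D cubic nonlinear Schr\"odinger equation. \emph{J. Amer. Math. Soc.}, 29:915--982, 2016.

\bibitem{GHHMP} M.~Guardia, Z.~Hani, E.~Haus, A.~Maspero, and M.~Procesi. Strong nonlinear instability and growth of Sobolev norms near quasiperiodic finite-gap tori for the 2D cubic NLS equation. \texttt{arXiv:1810.03694}.

\bibitem{GHP} M.~Guardia, E.~Haus, and M.~Procesi. Growth of Sobolev norms for the analytic NLS on $\mathbb T^2$. \texttt{arXiv:1503.02468}.

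\bibitem{HPTV} Z.~Hani, B.~Pausader, N.~Tzvetkov, and N.~Visciglia. Modified scattering for the cubic Schr\"odinger equation on product spaces and applications. \emph{Forum Math. Pi}, 3:e4, 2015.

\bibitem{KP} N.~H. Katz and N.~Pavlovi\'c. Finite time blow-up for a dyadic model of the Euler equations. \emph{Trans. Amer. Math. Soc.}, 357:695--708, 2005.

\bibitem{KM} J.~Kawakami and J.~Murphy. Small and large data scattering for the dispersion-managed NLS. \emph{Discrete Contin. Dyn. Syst.}, 47:256--285, 2026.

\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.}, 120:955--980, 1998.

\bibitem{Kow} M.~Kowalski. On ill-posedness for the Gabitov--Turitsyn equation. \texttt{arXiv:2510.11887}.

\end{thebibliography}
\end{document}
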